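\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mq}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An asymptotic formula for the restriction norm]{An asymptotic formula for the $L^2$ restriction norm of a Maass form on $SL_{n+1}(\mathbb Z)$}
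\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann and Ramanujan hypotheses, we prove the conjecture of Li, Liu and Young on the restriction of a Maass form from $GL_{n+1}$ to $GL_n$, for all $n\ge2$ and all forms with Langlands parameters away from the walls. For $n=2$ we also give an unconditional asymptotic formula for the associated second moment, away from conductor dropping.
\end{abstract}
\maketitle

\section{Introduction}
How large is an eigenfunction along a submanifold? For a Hecke-Maass form on $SL_{n+1}(\mz)$ restricted to $GL_n$, this question of quantum chaos is equivalent to one about the second moment of a family of $GL_{n+1}\times GL_n$ $L$-functions. Li, Liu and Young \cite{LLY} used this equivalence to obtain conditional bounds and to conjecture an asymptotic formula. The subject of this paper is their conjecture.

Let $\cH^m=SL_m(\mr)/SO_m(\mr)$, with the invariant measure $d^*z$ of \cite{Go}, and let $V_m$ be the volume of $SL_m(\mz)\backslash\cH^m$. Let $F$ be an even Hecke-Maass cusp form for $SL_{n+1}(\mz)$ of $L^2$-norm one, with Laplace eigenvalue $\lambda(F)$ and Langlands parameters $(i\alpha_1,\dots,i\alpha_{n+1})$. Put
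\[
N(F)=\int_0^\infty\int_{SL_n(\mz)\backslash\cH^n}\Big|F\begin{pmatrix}zy&\\&1\end{pmatrix}\Big|^2d^*z\,\frac{dy}{y},\qquad T=\|\alpha\|,\qquad E=\frac{n(n+1)}2.
\]
We call $F$ \emph{$\delta_0$-regular} if $\alpha$ is real and $\alpha_j-\alpha_{j+1}\ge\delta_0T$ for all $j$.

Ghosh, Reznikov and Sarnak \cite{GRS} proved $1\ll N(F)\ll\lambda(F)^\varepsilon$ for $n=1$. In that case Sun and Zhang \cite{SZ} recently deduced from the Lindel\"of hypothesis an asymptotic formula on compact segments. For $n=2$, Li and Young \cite{LY} proved $N(F)\ll\lambda(F)^\varepsilon|A_F(1)|^2$, where $A_F(1)$ is the first Fourier coefficient. For general $n$, it is shown in \cite{LLY} that $N(F)=\lambda(F)^{o(1)}$, assuming among other things the Lindel\"of hypothesis, temperedness, and a weighted local Weyl law. Conjecture 1.3 of \cite{LLY} asserts that
\[
N(F)=C_n(\alpha)\log\lambda(F)+o(\log\lambda(F)),\qquad C_n(\alpha)\asymp1,
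\]
and it is left open there whether $C_n(\alpha)$ really depends on $\alpha$. The conjecture was derived from the recipe of \cite{CFKRS} together with the Riemann and Ramanujan hypotheses. We show that these two hypotheses suffice. We use them in the following form.

\medskip\noindent
\textbf{Hypothesis (H).} \emph{Let $\pi,\pi'$ be unitary cuspidal automorphic representations of $GL_m$ and $GL_{m'}$ over $\mq$, with $m,m'\le n+1$. Then $\pi$ is tempered at every place, and $L(s,\pi\times\pi')$ satisfies the Riemann hypothesis.}

\begin{mytheo}\label{thm:main}
Let $n\ge2$ and $\delta_0>0$, and assume \textup{(H)}. Then, as $\lambda(F)\to\infty$ through all $\delta_0$-regular even forms,
\[
N(F)=(n+1)\frac{V_n}{V_{n+1}}\log\lambda(F)+o(\log\lambda(F)).
\]
\end{mytheo}

In particular the constant does not depend on $\alpha$ in this range. We do not treat parameters that approach the walls, and we obtain no rate of convergence. The Riemann hypothesis usually yields only the order of magnitude of a moment \cite{So1,Ha}. Here the family has size $T^E$ and $|L|^2$ has conductor $T^{4E}$, the same proportion as in the fourth moment of $\zeta(s)$.

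Much of the proof is unconditional. Suppose that $T\to\infty$ and $\alpha/T\to\alpha^0$, with $\alpha$ real and $\alpha^0_1>\dots>\alpha^0_{n+1}$. Let
\[
\cB=\{\beta\in\mr^n:\alpha^0_1>\beta_1>\alpha^0_2>\dots>\beta_n>\alpha^0_{n+1}\}.
\]
Proposition 2.1 of \cite{LLY} writes $N(F)$ as a second moment over the $GL_n$ spectrum; see \eqref{eq:spectral} below. The parameters $\beta_1\ge\dots\ge\beta_n$ that matter have $\beta/T$ near $\cB$, and the conductor drops at the boundary of $\cB$. For real $w\in C_c^\infty(\cB)$, let $N_w(F)$ be this moment with the additional weight $w(\beta/T)^2$. We regard $w$ as a function of a matrix through its ordered eigenvalues, and set
\[
c(w)=\int_{O(n+1)}w\big(\text{upper left $n\times n$ block of }k\,\mathrm{diag}(\alpha^0)k^{-1}\big)^2dk .
\]
Since interlacing is almost surely strict, $c(w)\to1$ as $w$ increases to $1$ on $\cB$.

\begin{mytheo}\label{thm:GL3}
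Let $n=2$. For every sequence of even forms as above we have, unconditionally,
\[
N_w(F)=(c(w)+o(1))\,\frac{2V_2}{V_3}\Big(3\log T+\frac{L'}{L}(1,\Ad F)\Big).
\]
The last factor is $\gg\log T$.
\end{mytheo}

For this moment, upper bounds were given in \cite{LY}, and for fixed $F$ in \cite{Y}.

Our approach is to compare the restriction of $F$ to $GL_n$ with its restriction to the mirabolic group $\mr^n\rtimes GL_n$. The latter is evaluated by the Rankin-Selberg method in Section \ref{sec:RS}. There are three obstacles to the comparison.

First, the restriction is microlocally a sum of $2^n$ waves, which may interfere. For $n=2$ the interference measures the difference between the contributions of even and odd Maass forms. In the quantum ergodic restriction theorems of \cite{TZ,DZ}, such cross terms are removed by averaging over the eigenfunction. We remove them for an individual form, using only its periodicity in the cusp. The tool is van der Corput differencing in Hilbert space (compare \cite{Be}), applied to iterated commutators of two unitary groups. This occupies Sections \ref{sec:vdC} and \ref{sec:local}, and leads to an unconditional comparison for all $n$ in Section \ref{sec:comparison}.

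Second, the comparison fails at lattices with two comparably short vectors, and for $n\ge3$ the Rankin-Selberg bound for their mass is as large as the main term. In Section \ref{sec:cusps} we show that Hecke operators would copy this mass into many disjoint regions. The argument owes its spirit to \cite{So2} and \cite{MR}.

Third, there is the range where the conductor drops. We bound it in Section \ref{sec:glancing} by Harper's method \cite{Ha}. The theorems are deduced in Section \ref{sec:asymptotics}.

By compactness we may always work with a sequence of forms for which $\alpha/T\to\alpha^0$ as above. The notation $o(1)$ refers to this sequence, and implied constants may depend on $n$ and $\alpha^0$. We assume $n\ge2$ and write $h=1/T$. Hypothesis (H) is used only where stated.

\section{Maass forms and lattices}\label{sec:lattices}
Lattices consist of row vectors, and $\ell_1(L)\le\ell_2(L)\le\cdots$ are the successive minima. Let $\mu_m$ be the invariant probability measure on unimodular lattices in $\mr^m$. An even form is a function of the lattice $\mz^{n+1}z$, invariant under scaling and under $O(n+1)$. The dual form is $\widetilde F(L)=F(L^*)$. From now on we rescale $F$ so that $\int|F|^2d\mu_{n+1}=1$, without changing the meaning of $N(F)$.

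Embed $GL_n$ in the upper left corner, let $u(x)=\left(\begin{smallmatrix}I_n&x\\&1\end{smallmatrix}\right)$, and let $P=\{u(x)g:g\in GL_n\}$, with Lie algebra $\mathfrak p$. Put
\[
X=P(\mz)\backslash P(\mr),\qquad Z=GL_n(\mz)\backslash GL_n(\mr)\subset X.
\]
Then $X$ is the space of lattices $L$ having $v=(0,\dots,0,1)$ as a primitive vector. Such an $L$ is given by $\overline L=L/\mz v\in Z$ and a point $x$ of the torus $\Hom(\overline L,\mr/\mz)$. Let $D$ be its covolume. We give $Z$ the measure $d\mu_n\,dD/D$, and $X$ the product of this with the probability measure on the torus. Both are right invariant. Write $\|f\|_Z^2$ and $\|f\|_X^2$ for the integrals of $|f|^2$ over the parts of $Z$ and $X$ where $D\ge1$. Since $D=y^n$ in the definition of $N(F)$, we have
\begin{equation}\label{eq:NZ}
N(F)=\frac{V_n}{nV_{n+1}}\big(\|F\|_Z^2+\|\widetilde F\|_Z^2\big).
\end{equation}
A unimodular lattice with a primitive vector $v$ gives, after scaling and rotation, a point of $X/O(n)$ with $D=|v|^{-n-1}$. Siegel's formula reads
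\begin{equation}\label{eq:Siegel}
\int_X\phi=c_n\int\sum_{v\in L\text{ primitive}}|v|^{-n-1}\phi(L,v)\,d\mu_{n+1}(L)
\end{equation}
for $\phi\ge0$ on $X/O(n)$, where $c_n$ is such that $c_n\sum_v|v|^{-(n+1)s}$ has residue $1$ at $s=1$.

We need the Fourier expansion of an arbitrary $f\in L^2(X)$. First write
\[
f=\sum_{\xi\in\overline L}\widehat f(\overline L,\xi)e(x(\xi)).
\]
Suppose $\xi=m_1\xi'$ with $m_1\ge1$ and $\xi'$ primitive. For fixed $\xi'\in\mr^n$, the function $D^{-1/2}\widehat f(\cdot,\xi)$ lives on a copy of $X$ of rank one less. By Siegel's formula this identification is isometric after integration over $\xi'$. Repeating the process gives frequencies $\xi_1=\xi,\xi_2,\dots$, with contents $m_1,m_2,\dots$. We stop when some $\xi_j=0$, and call that component \emph{degenerate}, or else after $n$ steps, with a \emph{generic} component indexed by $m\in\mathbb N^n$. Put $|m|=m_1^nm_2^{n-1}\cdots m_n$.

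Equivalently, let $N_j$ be the group of upper unipotent matrices whose off-diagonal entries lie in the last $j$ columns. The components after $j$ steps are the coefficients
\[
f_m(p)=\int_{N_j(\mz)\backslash N_j(\mr)}f(up)\overline{\psi_m}(u)\,du,\qquad \psi_m(u)=e\Big(\sum_{i\le j}m_iu_{n+1-i,n+2-i}\Big),
\]
with $m_j=0$ in the degenerate case. The decomposition is orthogonal and commutes with right translation.

For a prime $p$, let $(S_pf)(L)=p^{-(n+1)/2}\sum f(L^+)$, summed over $L^+\in X$ containing $L$ with index $p$.

\begin{mylemma}\label{lem:Sp}
The operator $S_p$ preserves the generic and degenerate subspaces. On the generic subspace it has norm at most $n$, and it annihilates the components with $p\nmid|m|$.
\end{mylemma}
\begin{proof}
Summing over the $p$ lattices $L^+$ with a given image $\overline L^+$, we find
\begin{equation}\label{eq:SpFourier}
\widehat{S_pf}(\overline L,\xi)=p^{-(n-1)/2}\sum_{[\overline L^+:\overline L]=p}\widehat f(\overline L^+,\xi).
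\end{equation}
Let $\xi=m_1\xi'\neq0$. The terms in which $\xi'$ remains primitive give the operator $S_p$ in rank one less. The remaining term, which we call exceptional, has $\overline L^+=\overline L+\mz\xi'/p$. Since $\overline L\mapsto\overline L^+$ is $p^{n-1}$-to-one, this term is an isometry from the part with first index $pm_1$ into the part with first index $m_1$. It multiplies $\xi_2$ by $p$ and leaves the later frequencies alone. The lemma follows by induction.
\end{proof}

Let $\cM$ multiply the $m$-th generic component by $|m|D$ and annihilate the degenerate ones. Put $\|f\|_{(j)}=\sum T^{-\deg\mathfrak u}\|R(\mathfrak u)f\|$, where $R$ is right differentiation and $\mathfrak u$ runs over monomials of degree at most $j$ in a basis of $\mathfrak p$.

\begin{mylemma}\label{lem:D}
There is a left invariant differential operator $\cD$ of order $2E$ on $P(\mr)$ such that $\|\cD f-\cM^2f\|\ll T^{2E-1}\|f\|_{(2E)}$.
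\end{mylemma}
\begin{proof}
By the trace form, identify $\mathfrak p^*$ with the first $n$ columns of a matrix $\tau$ of size $n+1$. The classical semi-invariant $d(\tau)=\det(v,v\tau,\dots,v\tau^n)$ depends only on these columns. It has degree $E$, and $d^2$ is $O(n)$-invariant. Choose $\cD$ with leading term $(2\pi i)^{-2E}d^2$.

The Lie algebra $\mathfrak n_j$ of $N_j$ pairs with the entries of $\tau$ to the left of the diagonal in the last $j$ rows. Suppose these vanish except for $t_i=\tau_{n+2-i,n+1-i}$, $i\le j$. If $t_j=0$ then $d=0$, and if $j=n$ then $d=\pm\prod t_i^{n+1-i}$.

Write a point of $P(\mr)$ as $bk$ with $b$ upper triangular and $k\in O(n)$. At this point, for $U\in\mathfrak n_j$, the operator $R(k^{-1}Uk)$ acts on $f_m$ and on all its right derivatives by the scalar $d\psi_m(bUb^{-1})$. These scalars correspond to the above shape of $\tau$ with $t_i=2\pi\sqrt{-1}\,m_iy_i$, where the $y_i$ are the Iwasawa coordinates of $b$. Since $D=\prod y_i^{n+1-i}$, the Poincar\'e-Birkhoff-Witt theorem gives the pointwise bound
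\[
|\cD f_m-\cM^2f_m|\ll\sum_{\deg\mathfrak u<2E}|R(\mathfrak u)f_m|.
\]
Now square, integrate, and sum over the components.
\end{proof}

Finally we define the spectral cutoff. Write $w(A)=\int\check w(U)e^{i\tr(AU)}dU$ on symmetric $n\times n$ matrices. Fix a smooth $O(n)$-invariant cutoff $\chi$ equal to $1$ near $U=0$, and put
\[
\cW f(g)=\int\check w(U)\chi(hU)f(ge^{hU})\,dU.
\]
This is convolution on $GL_n(\mr)$ with a measure of bounded mass and bounded support. On $\cS=GL_n(\mr)/O(n)$ it is a semiclassical pseudodifferential operator with principal symbol $w$. By Harish-Chandra's integral formula, the spherical function with real parameter $\beta$ takes at $e^{hU}$, for $h|U|\ll1$, the value
\begin{equation}\label{eq:spherical}
\int e^{ih\tr(k\beta k^{-1}U)}dk+O(h|U|+h^2\|\beta\||U|^2).
\end{equation}
Hence $\cW$ acts on forms with parameter $\beta$ by a bounded scalar equal to $w(h\beta)+O(h+h^2\|\beta\|)$.

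\section{Rankin-Selberg estimates}\label{sec:RS}
In this section we evaluate the norms on $X$. Let $\lambda_F(m)$ be the Hecke normalized coefficients of $F$, let $\varrho$ be the residue at $s=1$ of
\[
\sum_m|\lambda_F(m)|^2|m|^{-s}=L(s,F\times\widetilde F)/\zeta((n+1)s),
\]
and set
\[
K(x)=\frac1\varrho\sum_{|m|\le x}\frac{|\lambda_F(m)|^2}{|m|},\qquad \cK=E\log T+\frac{L'}L(1,\Ad F).
\]
Under (H) we have $\varrho=T^{o(1)}$ and $\cK=E\log T+O(\log\log T)$, by Theorems 5.17 and 5.19 of \cite{IK}.

\begin{myprop}\label{prop:RS}
We have $\cK\gg\log T+\varrho^{-1}$, and
\[
\|F\|_X^2\sim\cK,\qquad\|\cW F\|_X^2=(c(w)+o(1))\cK,\qquad\int|F|^2\ell_1^{-n-1}d\mu_{n+1}\ll\cK.
\]
Moreover,
\begin{equation}\label{eq:bulk}
\lim_{\kappa\to0}\limsup_{T\to\infty}\frac1{\cK}\int_{X,\ T^{-\kappa}\le D\le T^\kappa}|F|^2=0.
\end{equation}
\end{myprop}

We need two lemmas. Let $W_\beta$ be Jacquet's Whittaker function on $GL_r$, and put $\mu(\beta)=\prod_{j<k}(1+|\beta_j-\beta_k|)$. Stade's formula \cite{St} and Stirling's formula give, for fixed $s>0$ and real $\beta,\beta'$ with $\|\beta-\beta'\|\le1$,
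\begin{equation}\label{eq:Stade}
\Big|\int W_\beta(y)\overline{W_{\beta'}}(y)(\det y)^sd^*y\Big|\asymp\mu(\beta)^{s-1}.
\end{equation}
Here $\det y=\prod y_i^{r-i}$ and $d^*y=\prod y_i^{-i(r-i)}dy_i/y_i$.

\begin{mylemma}\label{lem:Whittaker}
Let $\beta$ be real with $\|\beta\|\ll T$, and fix $s\ge1/2$. The measure $|W_\beta|^2(\det y)^sd^*y$ gives mass $O(T^{-A})$ to the set $\max y_i\ge T^{1+\varepsilon}$, for any $A$. For each $\eta>0$ there is $\delta>0$ such that, if $|\beta_j-\beta_k|\ge T^{1-\delta}$ for all $j\neq k$, it gives mass $\ll T^{-\eta/8}\mu(\beta)^{s-1}$ to the set $\min y_i\le T^{1-\eta}$.
\end{mylemma}
\begin{proof}
The function $W_\beta\prod y_i^{-i(r-i)/2}$ is an eigenfunction of $-\Delta_0+4\pi^2\sum y_i^2$ with eigenvalue $O(T^2)$, where $\Delta_0$ is a flat Laplacian in $\log y$. Pair this equation with the function times $y_i^{2k}(\det y)^s$ and integrate by parts. This bounds the $(2k+2)$-th moment of $y_i$ by $O_k(T^2)$ times the $2k$-th, and proves the first claim. If all $y_i\le T^{1+\delta}$ and one is at most $T^{1-\eta}$, then $\det y\le T^{-\eta/2}\mu(\beta)$ for small $\delta$. The second claim now follows from \eqref{eq:Stade} at $s-1/4$.
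\end{proof}

\begin{mylemma}\label{lem:K}
We have $\cK\gg\log T+\varrho^{-1}$ and
\begin{equation}\label{eq:Klong}
K(x)=\cK+\log(x/T^E)+o(\cK)\qquad(x\ge T^{E+\varepsilon}).
\end{equation}
Also, $\lim_{\kappa\to0}\limsup_{T\to\infty}\cK^{-1}\big(K(T^{E+\kappa})-K(T^{E-\kappa})\big)=0$.
\end{mylemma}
\begin{proof}
Write $L(s)=L(s,F\times\widetilde F)$. For $1<s\le2$, Hadamard's formula gives
\begin{equation}\label{eq:Hadamard}
\frac{L'}L(s)+\frac1{s-1}+E\log T+O(1)=\sum_\rho\operatorname{Re}\frac1{s-\rho}\gg\sum_\rho\operatorname{Re}\frac1{2-\rho}\gg\log T.
\end{equation}
The first inequality follows by pairing $\rho$ with $1-\overline\rho$, and the second from the identity at $s=2$. Thus $\cK\gg\log T$. Bound $K(x)$ above and below by smoothed sums, move the contour to $\operatorname{Re}s=3/4$, and use the convexity bound \cite{Li}. We get
\[
K(x)=\cK+\log(x/T^E)+O\big(1+\varrho^{-1}(T^{E+\varepsilon}/x)^{1/4}\big).
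\]
Since $K(x)\ge\varrho^{-1}$, this gives $\varrho^{-1}\ll\cK$, and then \eqref{eq:Klong}.

For the last claim, put $\sigma=1/\log T$. Consider the probability measure with masses proportional to $|\lambda_F(m)|^2|m|^{-1-\sigma}$ at the points $\sigma\log|m|$. By \eqref{eq:Klong} the normalizing constant is $\asymp\varrho\cK$, these measures are tight, and a limit point $\nu$ has no atom in $(E,\infty)$. We must show that it has none at $E$.

The Laplace transform of $\nu$ is a limit of $L(1+\sigma+s\sigma)/L(1+\sigma)$, and $\log L$ has nonnegative coefficients. So $\nu$ is infinitely divisible. If it has an atom, its L\'evy measure is finite \cite[Theorem 27.4]{Sa}, so it is a compound Poisson law shifted by some $\gamma\ge0$. An atom of the L\'evy measure would produce arbitrarily large atoms of $\nu$. Hence the only atom of $\nu$ is $\gamma$, the minimum of its support. In particular $\gamma$ is at most the mean of any exponential tilt of $\nu$. Along our subsequence this gives, for every $A>1$,
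\[
\gamma\le\lim\Big(-\sigma\frac{L'}L(1+A\sigma)\Big)\le E+\frac1A-c,
\]
by \eqref{eq:Hadamard}, with $c>0$ independent of $A$. Thus $\gamma<E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RS}]
Let $\mathbb P$ be the probability measure proportional to $|W_\alpha|^2\det y\,d^*y$. The form $F$ is generic. In its $m$-th component the point $(m_iy_i)_i$ is distributed according to $\varrho^{-1}|\lambda_F(m)|^2|m|^{-1}\mathbb P$. The constant here is determined by $\int_X|F|^2D^{s-1}\sim1/(s-1)$, which follows from \eqref{eq:Siegel}. Therefore
\begin{equation}\label{eq:unfold}
\int_{X,\ D\ge D_0}|F|^2=\int K(\det y/D_0)\,d\mathbb P(y).
\end{equation}
By Lemma \ref{lem:Whittaker}, $\mathbb P$ concentrates on $\det y=T^{E+o(1)}$, with rapid decay above this range. So Lemma \ref{lem:K} gives $\|F\|_X^2\sim\cK$ and \eqref{eq:bulk}. Keeping only a shortest vector in \eqref{eq:Siegel} gives the bound involving $\ell_1$.

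Formula \eqref{eq:unfold} also holds for $\cW F$, with $W_\alpha$ replaced by $\cW W_\alpha$ in $\mathbb P$ and the normalizing constant unchanged. The new measure concentrates in the same way, because $\cW$ has bounded mass and support. The Kirillov norm is $GL_{n+1}(\mr)$-invariant \cite{Ba}, so the total mass of this measure is $\int|\cW F|^2d\mu_{n+1}$. Expand the square and apply \eqref{eq:spherical} on $GL_{n+1}$ to the matrix coefficient of $F$. The result is $c(w)+o(1)$.
\end{proof}

\section{A van der Corput lemma}\label{sec:vdC}
The notation of this section is independent of the rest of the paper. We use the standard semiclassical calculus \cite{Zw}, and $H_a$ denotes a Hamilton vector field. All objects depend on $h$, which tends to $0$ along a sequence.

\begin{mylemma}\label{lem:vdC}
Let $a,b$ be real symbols converging in $C_c^\infty(\mr^{2d})$, with Weyl quantizations $A,B$. Let $f,g$ be bounded in $L^2(\mr^d)$, with $f$ microlocalized in a fixed compact set $\Omega$. Let $0<t_h\le h^\kappa$, and suppose that
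\[
\|e^{itA/h}f-f\|+\|e^{itB/h}g-g\|\to0\quad\text{whenever }t\in t_h\mz\text{ and }t\to0.
\]
If, for some integer $r\ge1/\kappa$, the function $c=\lim H_a^rb$ has no zero on $\Omega$, then $\langle f,g\rangle\to0$.
\end{mylemma}
\begin{proof}
Put $U(t)=e^{itA/h}$. Define unitary operators $W_j=W_j(t_0,\dots,t_j)$ by
\[
W_0=e^{it_0B/h},\qquad W_j=W_{j-1}^{-1}U(t_j)W_{j-1}U(-t_j).
\]
Let $C=(\frac ih\operatorname{ad}A)^rB$, which is self-adjoint with principal symbol $\pm H_a^rb$. We claim that, in operator norm and for $|t|\le1$,
\begin{equation}\label{eq:commutator}
W_r=\exp(it_0\cdots t_rC/h)+O(|t|\,|t_0\cdots t_r|/h).
\end{equation}
Indeed, $G=\frac hiW_r^{-1}\partial_{t_r}W_r$ is a finite sum of conjugates of $\pm A$ by words in the two unitary groups. Its derivatives in $t$ are sums of iterated brackets $\frac ih[\cdot,\cdot]$ of such conjugates of $A$ and $B$. By Egorov's theorem they are bounded uniformly in $h$. If $t_j=0$ for some $j<r$, then $W_r=1$ and $G=0$. The lowest term in the Taylor series of $W_r-1$ is $it_0\cdots t_rC/h$. Hence $G=t_0\cdots t_{r-1}(C+O(|t|))$, and Duhamel's formula gives \eqref{eq:commutator}.

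We may pass to a subsequence along which $f$ has a semiclassical measure $\mu$. The measure $c_*\mu$ has at most countably many atoms, and none at $0$. So we can fix $\gamma>0$ with $\mu\{\gamma c\in\pi\mq\}=0$. Since $t_h=o(h^{1/(r+1)})$, there is $\sigma\in t_h\mz$ with $\sigma^{r+1}/h\to\gamma$. We take $t_j=k_j\sigma$, with fixed integers $k_j$. Then \eqref{eq:commutator} gives
\begin{equation}\label{eq:top}
\langle W_rf,f\rangle\to\int e^{\pm i\gamma k_0\cdots k_rc}\,d\mu.
\end{equation}
For fixed $J$, the near invariance of $f$ shows that
\[
\langle W_{j-1}f,f\rangle=\Big\langle\frac1J\sum_{k\le J}U(k\sigma)W_{j-1}f,f\Big\rangle+o(1).
\]
By Cauchy's inequality and the same invariance,
\[
|\langle W_{j-1}f,f\rangle|^2\ll\frac1{J^2}\Big|\sum_{k,k'\le J}\big\langle W_j(t_0,\dots,t_{j-1},(k-k')\sigma)f,f\big\rangle\Big|+o(1).
\]
Take $j=r$ and $k_0\cdots k_{r-1}\ne0$. Let $h\to0$ and then $J\to\infty$. By \eqref{eq:top} and the choice of $\gamma$, the right side tends to $0$. The same inequality now shows, by descending induction on $j$, that $\langle W_jf,f\rangle\to0$ whenever $j<r$ and $k_0\cdots k_j\neq0$. The case $j=0$ gives
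\[
\langle f,g\rangle=\Big\langle\frac1J\sum_{k\le J}W_0(k\sigma)f,g\Big\rangle+o(1)\ll J^{-1/2}+o(1).\qedhere
\]
\end{proof}

\section{Archimedean analysis of the restriction}\label{sec:local}
Identify $\cH^{n+1}$ with $\mr^n\times\cS$ by $(x,s)\mapsto u(x)s$. Fix a real $\psi\in C_c^\infty(\cS)$ with $\int\psi^2=1$, and a sufficiently large compact set $\Omega\subset\cH^{n+1}$. For a function $\phi$ on $\cH^{n+1}$ put
\[
I_\phi(x)=\int_{\cS}\psi(s)^2|\cW\phi(x,s)|^2ds.
\]

\begin{myprop}\label{prop:local}
Let $\phi$ be an eigenfunction of the invariant differential operators on $\cH^{n+1}$, with parameter $\alpha$ and $\|\phi\|_{L^2(\Omega)}\le1$. Then $I_\phi(0)\ll_w1$.

Suppose also that $\phi$ is even in $x$, and periodic under a lattice $\Lambda\subset\mr^n$ of covering radius $\ll h^\kappa$, where $\kappa>0$ is fixed. Then, uniformly in $\phi$ and $\Lambda$,
\[
I_\phi(0)=\frac2{\operatorname{vol}(\mr^n/\Lambda)}\int_{\mr^n/\Lambda}I_\phi(x)\,dx+o(1).
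\]
\end{myprop}

We first describe the classical picture. By the moment map, a point $\omega\in T^*\cS$ over $gO(n)$ is given by a matrix $A$ with $g^{-1}Ag$ symmetric. Let the row $\xi$ be dual to $x$. The moment map of $T^*\cH^{n+1}$ is
\[
\tau=u(x)\begin{pmatrix}A&gg^t\xi^t\\ \xi&-\tr A\end{pmatrix}u(-x)=\begin{pmatrix}A+x\xi&*\\ \xi&*\end{pmatrix}.
\]
We have $Q_k\phi=0$ for $2\le k\le n+1$, where $Q_k$ is a semiclassical differential operator with principal symbol $\tr\tau^k-\sum_j(h\alpha_j)^k$. Let $\mathcal C$ be the common zero set of these symbols.

Let $\mathcal O\subset T^*\cS$ be the set where the eigenvalues $\beta_l$ of $A$ lie in $\cB$, and let $\omega$ vary near a point of $\mathcal O$. Let $\xi^{(l)}$ be the coordinates of $\xi g$ in an orthonormal eigenbasis of $g^{-1}Ag$. Then
\[
\frac{\det(z-\tau)}{\det(z-A)}=z+\tr A-\sum_l\frac{(\xi^{(l)})^2}{z-\beta_l}.
\]
So the equations of $\mathcal C$ are equivalent to
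\[
(\xi^{(l)})^2=-\prod_j(\beta_l-h\alpha_j)\Big/\prod_{j\ne l}(\beta_l-\beta_j),
\]
and the right side is positive by interlacing. Thus the symbols of the $Q_k$ cut out $\mathcal C$ transversally, as a union of $2^n$ disjoint graphs $\xi=\xi_\epsilon(\omega)$. Here $\epsilon\in\{\pm1\}^n$ records the signs of the $\xi^{(l)}$, and $\xi_{-\epsilon}=-\xi_\epsilon$. These functions converge smoothly as $h\alpha\to\alpha^0$. The next lemma concerns their limits.

\begin{mylemma}\label{lem:nonpoly}
Let $\omega\in\mathcal O$ and $\epsilon'\ne\pm\epsilon$. There are arbitrarily large $r$ such that, for some column $\theta\in\mr^n$, the functions $a=\xi_\epsilon\theta$ and $b=\xi_{\epsilon'}\theta$ satisfy $H_a^rb(\omega)\ne0$.
\end{mylemma}
\begin{proof}
The function $\xi\theta-a$ vanishes on the $\epsilon$-branch of $\mathcal C$. On that branch its Hamilton field $\theta\cdot\partial_x-H_a$ is therefore a combination of the Hamilton fields of the invariants $\tr\tau^k$, and so it preserves $\tau$. Hence along the flow of $H_a$ the vector $\xi=\xi_\epsilon$ is constant, and $A$ moves to $A+t\theta\xi$.

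Let $I=\{l:\epsilon_l=\epsilon_l'\}$, and let $\Pi_I$ be the corresponding spectral projection of $A$. Then $\xi_{\epsilon'}=\xi_\epsilon(2\Pi_I-1)$. Put $\Sigma(x)=\sum_{l\in I}\beta_l(A+x\xi)$, which is real analytic near $x=0$. First order perturbation theory gives
\[
b(e^{tH_a}\omega)=2\frac d{dt}\Sigma(t\theta)-\xi\theta.
\]
It remains to show that $\Sigma$ is not a polynomial. Since no $\xi^{(l)}$ vanishes, the map $x\mapsto\det(z-A-x\xi)$ is an affine bijection onto the monic polynomials of degree $n$. If $\Sigma$ were a polynomial, then $\sum_{l\in I}\beta_l$ would agree on an open set with a symmetric polynomial in $\beta_1,\dots,\beta_n$. This is false, because $I$ is nonempty and proper.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
It suffices to treat an arbitrary sequence of pairs $(\phi,\Lambda)$. All operators are taken with kernels supported near the diagonal.

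Let $\chi\in C_c^\infty(\mathcal O)$ have small support. Choose cutoffs $\chi_\epsilon(\xi)$ with disjoint supports, equal to $1$ near $\xi_\epsilon(\operatorname{supp}\chi)$, and such that $\chi_{-\epsilon}(\xi)=\chi_\epsilon(-\xi)$. Let $\phi_\epsilon$ be $\Op(\chi_\epsilon)\Op(\chi)\phi$, multiplied by a cutoff in $x$ equal to $1$ for $|x|\le1$. By ellipticity away from $\mathcal C$,
\[
\Op(\chi)\phi=\sum_\epsilon\phi_\epsilon+O(h^\infty)\qquad(|x|\le1).
\]
Extend the coordinates $\xi_{\epsilon,j}$ of $\xi_\epsilon$ from a neighborhood of $\operatorname{supp}\chi$ to real compactly supported symbols. Put $\nabla_j=\partial_{x_j}-\frac ih\Op(\xi_{\epsilon,j})$, with a self-adjoint quantization.

Suppose that $R$ is compactly microlocalized near this part of the $\epsilon$-branch. The principal symbol of $h\nabla_jR$ vanishes on $\mathcal C$. Hence $h\nabla_jR=\sum_kR_kQ_k+hR'+O(h^\infty)$, with $R_k,R'$ of the same kind as $R$, and so $\nabla_jR\phi=R'\phi+O(h^\infty)$. It follows that any product of the $\nabla_j$ applied to $\phi_\epsilon$ is bounded in $L^2$.

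For any function $\Phi$ we have $\partial_{x_j}\|\Phi(x,\cdot)\|^2=2\operatorname{Re}\langle\nabla_j\Phi,\Phi\rangle$. Integrating this in one variable at a time, we find that $\phi_\epsilon(x,\cdot)$ and $\nabla_j\phi_\epsilon(x,\cdot)$ are bounded in $L^2(\cS)$, uniformly in $x$. Put $f_\epsilon=\phi_\epsilon(0,\cdot)$. Then Duhamel's formula gives
\begin{equation}\label{eq:propagate}
\phi_\epsilon(x,\cdot)=e^{i\Op(\xi_\epsilon x)/h}f_\epsilon+O(|x|).
\end{equation}

Write $\psi^2w^2$ as a finite sum of squares of such real symbols $\chi$. The bound just proved applies to every symbol supported in $\mathcal O$, and so also controls the lower order terms in the calculus. Hence
\[
I_\phi(x)=\sum_\chi\|\Op(\chi)\phi(x,\cdot)\|^2+O(h)\ll1\qquad(|x|\le1).
\]
This proves the first assertion.

Now let $\phi$ be even and periodic. The $\phi_\epsilon$ have disjoint sets of frequencies in $x$, up to $O(h^\infty)$, and $\Lambda$ has a fundamental domain in $|x|\ll h^\kappa$. So by \eqref{eq:propagate} the mean of $\|\Op(\chi)\phi(x,\cdot)\|^2$ is $\sum_\epsilon\|f_\epsilon\|^2+o(1)$. Its value at $x=0$ is $\|\sum_\epsilon f_\epsilon\|^2+o(1)$, and $f_{-\epsilon}=f_\epsilon$ by evenness. It therefore suffices to show that $\langle f_\epsilon,f_{\epsilon'}\rangle\to0$ for $\epsilon'\ne\pm\epsilon$.

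By Lemma \ref{lem:nonpoly} we may choose the partition so fine that, for each such pair, there are $r\ge2/\kappa$ and $\theta$ with $H_a^rb\neq0$ on $\operatorname{supp}\chi$. The lattice $\Lambda$ contains a vector $t_h\theta_h$ with $t_h=h^{\kappa/2}$ and $\theta_h\to\theta$. By periodicity and \eqref{eq:propagate}, Lemma \ref{lem:vdC} applies to $f_\epsilon,f_{\epsilon'}$ and the symbols $\xi_\epsilon\theta_h,\xi_{\epsilon'}\theta_h$. This completes the proof.
\end{proof}

\section{Comparison of the two norms}\label{sec:comparison}
We measure the mass of the lattices with two comparably short vectors by
\[
\cE_\kappa(F)=\int|F|^2\,\ell_1^{-n-1}\min\Big(1,T^\kappa\frac{\ell_1}{\ell_2}\Big)d\mu_{n+1}.
\]

\begin{myprop}\label{prop:comparison}
For every fixed $\kappa>0$,
\[
\|\cW F\|_Z^2=2c(w)\cK+O_w\big(\cE_\kappa(F)+\cE_\kappa(\widetilde F)\big)+o(\cK),
\]
where the $O$-constant is independent of $\kappa$.
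\end{myprop}

The joint use of a lattice and its dual below is similar to the growth estimates of Nelson \cite{Ne}. A unimodular lattice has $\ell_{n+1}\gg1$, so it has $O((r/\ell_1)^n)$ vectors of length at most $r$, for $\ell_1\le r\ll1$. Summing dyadically, we get for $B\ge1$
\begin{equation}\label{eq:nonshortest}
\sum_{B\ell_1\le|v|\ll1}|v|^{-n-1}\ll\ell_1^{-n-1}/B.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
For $\overline L=\mz^ng\in Z$ put $\phi_g(z)=F(gz)$. This function is even in $x$, and periodic under the dual lattice $g^{-1}\mz^n$, whose covering radius is $\ll1/\ell_1(\overline L)$. Integrate the second part of Proposition \ref{prop:local} over the set $\ell_1(\overline L)\ge T^\kappa$. Over this set, $\|\phi_g\|^2_{L^2(\Omega)}$ has integral $\ll\|F\|_X^2\ll\cK$. We obtain
\[
\int_Z\Xi\,|\cW F|^2=2\int_X\Xi\,|\cW F|^2+o(\cK),
\]
where $\Xi$ is the convolution of the characteristic function of this set with $\psi^2$. The difference $1_{D\ge1}-\Xi$ is bounded, and supported on
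\[
\mathcal A=\{D\gg1,\ \ell_1(\overline L)\ll T^\kappa\}.
\]
By Proposition \ref{prop:RS}, it remains to bound the integrals of $|\cW F|^2$ over $\mathcal A$, in $X$ and in $Z$.

In $X$ we may remove $\cW$, after changing the constants in $\mathcal A$, and apply \eqref{eq:Siegel}. A shortest vector contributes only if $\ell_2\ll T^\kappa\ell_1$. The other primitive vectors are covered by \eqref{eq:nonshortest} with $B=\ell_2/\ell_1$. The total is $O(\cE_\kappa(F))$.

In $Z$, the first part of Proposition \ref{prop:local} gives the bound $\ll\int_{\mathcal A}\|\phi_g\|^2_{L^2(\Omega)}dg$, again with different constants in $\mathcal A$. The torus $\mr^n/g^{-1}\mz^n$ has volume $1/D$. The lifts $x$ of one of its points correspond to the vectors $v^*\in L^*$ with $\langle v,v^*\rangle=1$. So by \eqref{eq:Siegel} our bound is $\ll\int|F|^2\mathcal N\,d\mu_{n+1}$, where $\mathcal N(L)$ counts the pairs $(v,v^*)\in L\times L^*$ with
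\[
\langle v,v^*\rangle=1,\qquad|v||v^*|\ll1,\qquad|v|\ll1,\qquad\ell_1(L/\mz v)\ll T^\kappa|v|.
\]
For such a pair, $\mz v$ splits off from $L$ at a bounded angle. Up to constants, the minima of $L$ are then $|v|$ and those of $L/\mz v$. Say that $|v|$ is the $k$-th of them in increasing order. The number of pairs with a given $k$ is
\[
\ll R_k:=\prod_{j<k}\frac{\ell_k}{\ell_j}\prod_{j>k}\frac{\ell_j}{\ell_k},\qquad\text{and}\qquad R_1\asymp\ell_1^{-n-1},\quad\frac{R_{k+1}}{R_k}=\Big(\frac{\ell_{k+1}}{\ell_k}\Big)^{2k-n-1}.
\]
If $k=1$ then $\ell_2\ll T^\kappa\ell_1$. If $k=n+1$ then all the minima are $\asymp1$. Both cases contribute $O(\cE_\kappa(F))$. For $2\le k\le n$ we have $R_k\le\max(R_2,R_n)$. Here $R_2\le R_1\ell_1/\ell_2$, since $n\ge2$, and $R_n(L)\asymp R_2(L^*)$. These cases contribute $O(\cE_\kappa(F)+\cE_\kappa(\widetilde F))$.
\end{proof}

\section{The degenerate cusps}\label{sec:cusps}
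\begin{myprop}\label{prop:cusps}
Assume \textup{(H)}. Then $\lim_{\kappa\to0}\limsup_{T\to\infty}\cE_\kappa(F)/\log T=0$.
\end{myprop}

\subsection{Reduction to one cusp}
Throughout this section we assume (H) and divide the measure on $X$ by $\log T$. Let $\varphi$ be $F$ times a smooth function of $D$ which is $0$ for $D\le1/2$ and $1$ for $D\ge1$. By Proposition \ref{prop:RS} and local elliptic regularity, $\|\varphi\|_{(j)}\ll_j1$. We shall prove that, for fixed $2\le k\le n$ and $0<\eta<1$,
\begin{equation}\label{eq:onecusp}
\lim_{\kappa\to0}\limsup_{T\to\infty}\int_{\ell_1(L)=1,\ \ell_k(L)\le T^\kappa,\ \ell_{k+1}(L)\ge T^\eta}|\varphi|^2=0.
\end{equation}
This suffices. Indeed, let $\mathfrak m_k(\kappa)$ be the upper limit of the mass of $\{\ell_1=1,\ \ell_k\le T^\kappa\}$. Then $\mathfrak m_{n+1}(0+)=0$ by \eqref{eq:bulk}, while \eqref{eq:onecusp} gives $\mathfrak m_k(0+)\le\mathfrak m_{k+1}(\eta)$ for every $\eta$. Hence $\mathfrak m_2(0+)=0$. Finally, \eqref{eq:Siegel} and Proposition \ref{prop:RS} give $\limsup\cE_\kappa(F)/\log T\ll\mathfrak m_2(2\kappa)$.

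We use parameters $0<n\kappa<a<b$, with $b$ small in terms of $n$ and $\eta$. All primes $p,q$ lie in $(T^a,T^{C_0b}]$, where $C_0$ depends only on $n$. A quantity is \emph{negligible} if it is $O(T^{-c+Cb})$, with $c,C>0$ depending only on $n$ and $\eta$. Such quantities remain negligible after multiplication by $T^{O(b)}$, and in particular after summation over our primes.

Let $Y$ be the covering of $X$ consisting of pairs $(L,M)$, where $M\ni v$ is a primitive sublattice of $L$ of rank $k$. Let $\Delta$ be the covolume of $M$. Define $Y^\circ\subset Y$ by
\[
\ell_1(M)\ge T^{-\eta/(8n)},\qquad\Delta\le T^{\eta/8},\qquad\ell_1(L/M)\ge T^{\eta/2}.
\]
On $Y^\circ$, the vectors of $L$ shorter than $T^{\eta/3}$ span $\mr M$. So $Y^\circ$ embeds in $X$. Also $D\ge T^{\eta/4}$ on $Y^\circ$. Define operators on $L^2(Y)$ by
\[
A_pf(L,M)=p^{-\frac{n+1}2}\sum_{M^+}f(L+M^+,M^+),\qquad B_pf(L,M)=p^{-\frac{n+1}2}\sum_{L^+}f(L^+,M).
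\]
Here $[M^+:M]=p$ with $v$ primitive in $M^+$, and $[L^+:L]=p$ with $M$ primitive in $L^+$. Thus $A_p+B_p$ is the lift of $S_p$. The operator $A_p$ multiplies the values of $\Delta$ on the support by $p$, whereas $B_p$ does not move $M$. These operators have norm $T^{O(b)}$. Those attached to different primes commute, also with each other's adjoints.

By a cutoff to a set we mean a function with values in $[0,1]$, equal to $1$ on the set, obtained by convolving the characteristic function of a bounded neighborhood of the set with a fixed bump function on $P(\mr)$. Its right derivatives are bounded. We use three of them:
\begin{itemize}
\item $\chi_0$, to $\ell_1(L/M)\gg T^\eta$ and $1\ll\Delta\ll T^{n\kappa}$, which depends only on $\mr M$, $\Delta$ and $L/M$;
\item $\chi_1$, to $\ell_1(L)\ge T^{-\eta/(20n)}$ and $D\le T^{E+1}$, which depends only on $L$;
\item $\chi_2$, to $\ell_1(M)\ge T^{-\eta/(10n)}$, which depends only on $M$.
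\end{itemize}
By \eqref{eq:nonshortest} and \eqref{eq:unfold}, $(1-\chi_1)\varphi$ has negligible norm on $X$. Put
\[
f=\chi_0\chi_1\varphi,\qquad f'=\chi_0f.
\]
These are supported in $Y^\circ$, and the integral in \eqref{eq:onecusp} is at most $\|f\|^2$.

We expand functions on $Y$ as in Section \ref{sec:lattices}, but stop as soon as a frequency leaves $M$. At the $j$-th step, where $j\le k-1$, the vectors $v,\xi_1,\dots,\xi_{j-1}$ determine a primitive sublattice of $M$ of rank $j$. Let $L_j,M_j$ be the quotients of $L,M$ by it, so that $\xi_j\in L_j$. We call the component \emph{degenerate} if $\xi_j=0$, \emph{transverse} if $\xi_j\notin M_j$, and \emph{adapted} if $j=k-1$ and $0\neq\xi_j\in M_j$. Otherwise we continue.

For a transverse component, let $\iota$ be $m_1\cdots m_{j-1}$ times the content of $\xi_j$ in $L/M$. Let $G_p$ be the orthogonal projection onto the transverse components with $p\nmid\iota$. It commutes with right translation and with $\chi_0$. Now repeat the proof of Lemma \ref{lem:Sp} with the sum in \eqref{eq:SpFourier} suitably restricted. We see that $A_p$ and $B_q$ preserve the three types, and that $B_q$ changes $\iota$ only by a power of $q$. The operator $A_p$ changes $\iota$ only through its exceptional terms, and these link components with $p\mid\iota$. So $G_p$ commutes with $A_p$, and with $B_q$ for $q\ne p$. Put
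\[
A_p^\circ=A_pG_p,\qquad g_p=\chi_2A_p^\circ f'.
\]

\subsection{Estimates for the Hecke operators}
The key to the next lemma is that smooth cutoffs almost preserve genericity.

\begin{mylemma}\label{lem:upper}
Let $g$ be one of $f,f',B_qf',g_q$. Up to negligible errors,
\[
\|B_p^*g\|\le n\|g\|,\qquad\sum_p\big(\|A_pg\|^2+\|B_pg\|^2\big)\ll\|g\|^2/a.
\]
The degenerate components of $f$ on $Y$ are negligible.
\end{mylemma}
\begin{proof}
Let $\phi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
\varphi'=\phi(T^{1/8-E}\cM)\,T^{2E}\cM^{-2}\varphi.
\]
Since $[R(U),\cM]=(\tr U)\cM$ for $U\in\mathfrak p$, we have $\|\varphi'\|_{(j)}\ll T^{1/4}$. By \eqref{eq:Stade} at $s=1/2$,
\[
\|\varphi-T^{-2E}\cM^2\varphi'\|^2\ll\mathbb P(\det y\le2T^{E-1/8})\ll T^{-1/16}.
\]
So by Lemma \ref{lem:D}, $\varphi-T^{-2E}\cD\varphi'$ is negligible.

Write $g=\mathcal R\varphi$, where $\mathcal R$ is the product of cutoffs and Hecke operators that defines $g$. Everything in the range of $\mathcal R$ is supported in $Y^\circ$. The Hecke operators commute with $\cD$, and the commutator of $\cD$ with a cutoff has order $2E-1$. Hence $g-T^{-2E}\cD\mathcal R\varphi'$ is negligible. By Lemma \ref{lem:D}, the degenerate part of $g$ on $X$ is negligible. The proof of that lemma applies equally to the degenerate components on $Y$. It also gives $\|\cM^2g\|\ll T^{2E+O(b)}$, so the components with $|m|>T^{E+1}$ are negligible.

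An integer $|m|\le T^{E+1}$ has $O(1/a)$ prime factors above $T^a$. Up to negligible errors, Lemma \ref{lem:Sp} now gives $\|S_p^*g\|\le n\|g\|$ and $\sum_p\|S_pg\|^2\ll\|g\|^2/a$. On the support of $g$, the quantity $\Delta$ varies by a factor $O(T^{n\kappa})=o(p)$. Hence $A_pg$ and $B_pg$ have disjoint supports in $Y^\circ$, as do $A_p^*g$ and $B_p^*g$. The lemma follows.
\end{proof}

Divide the primes in $(T^a,T^b]$ into consecutive \emph{blocks} $\cP=(x,xT^\kappa]$, the last one possibly shorter.

\begin{mylemma}\label{lem:lower}
Suppose $C_0$ is large enough and $b/a\ge C_0$. Then
\begin{equation}\label{eq:lower}
\sum_{T^a<p\le T^b}\|A_p^\circ f\|^2\gg\log(b/a)\|f\|^2-o(1).
\end{equation}
For $g=B_qf'$ and each block $\cP$ we have, up to a negligible error,
\begin{equation}\label{eq:doubling}
\sum_{p\in\cP}\|A_p^\circ g\|^2\ll\frac\kappa a\sum_{T^b<p\le T^{C_0b}}\|A_pg\|^2.
\end{equation}
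\end{mylemma}
\begin{proof}
\emph{Step 1: $f$ is almost entirely transverse.} By Lemma \ref{lem:upper} we need only consider the adapted components. In these, $M$ is determined by the frequencies. So they are $\chi_0$ times the components of $\chi_1\varphi$ on $X$ after $k-1$ steps. Up to a negligible error, their total mass is at most the mass of $\varphi$ on the part of its Whittaker expansion where
\[
y_1^{k-1}y_2^{k-2}\cdots y_{k-1}\ll T^{n\kappa}.
\]
By Lemma \ref{lem:Whittaker} we may suppose that $m_iy_i\ge T^{3/4}$ for all $i$. Then $m_i\ge T^{1/2}$ for some $i\le k-1$. This $m_i$ occurs at least squared in $|m|$. By the Ramanujan bound and $\varrho=T^{o(1)}$, such $m$ contribute $O(T^{-1/2+\varepsilon})$.

\emph{Step 2: the operator $A_p^\circ$.} Let $g=f$ or $B_qf'$, and consider a transverse component ending at step $j$. Let $r=k-j\ge1$ and $r'=n+1-k$ be the ranks of $M_j$ and $L/M$. Fix the earlier frequencies, the space $V=\mr M_j$, the lattice $L/M$, and the real vector $\xi_j$. Choose a complement to $V$ containing $\xi_j$. Then $L_j$ is given by a lattice $M_j\subset V$ and a point
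\[
z\in\Hom(\Lambda,V/M_j),\qquad\Lambda=(L/M)/\mz\xi_j.
\]
The measure on these pairs is $\operatorname{covol}(M_j)^{r'-1}dM_j\,dz$, where $dM_j$ is $GL(V)$-invariant and $dz$ has mass one. For $p\nmid\iota$, formula \eqref{eq:SpFourier} shows that $A_p$ is $p^{-(r+r'-1)/2}$ times the sum over the pairs $(M_j^+,z\bmod M_j^+)$ with $[M_j^+:M_j]=p$. Absorb the square root of the density into the function. Then $A_p$ becomes $p^{-1/2}T_p$, where
\[
T_p=p^{-(r-1)/2}\sum_{M_j^+}.
\]

On the support of $g$ all the minima of $L$ are $T^{O(1)}$, as are their reciprocals, and $\|g\|_{(i)}\ll_iT$ for every $i$. With an error $O(T^{-A})$ we may thus suppose that $|\xi_1|,\dots,|\xi_j|\le T^{O(1)}$. The minima of $M_j$ and $\Lambda/\text{torsion}$ are then polynomially bounded above and below. The complement can be chosen at an angle $\ge T^{-O(1)}$ from $V$. So translations in $z$ and the action of $GL(V)$ are generated by elements of $\mathfrak p$ of size $T^{O(1)}$. With the same error we may therefore discard the frequencies in $z$, and the infinitesimal characters of $GL(V)$, larger than a fixed power of $T$.

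Choose a prime $q_0=T^{O(1)}$, $q_0>T$, so large that the remaining frequencies on each component of the $z$-group are distinct modulo $q_0$. Restriction to the $\iota q_0$-torsion points $z$ is then an isometry, both for our function and for its image under $T_p$. The pairs $(M_j,z)$ with $z$ such a point form a congruence cover of $GL_r(\mz)\backslash GL_r(\mr)$ of level $\iota q_0$. On it $T_p$ is the usual normalized Hecke operator. Apply the spectral decomposition, and integrate over the data that we fixed. We obtain a positive measure $\nu_g$, independent of $p$, with
\begin{equation}\label{eq:nug}
\|A_p^\circ g\|^2=\frac1p\int_{p\nmid\iota}|\lambda_\pi(p)|^2d\nu_g(\pi,\iota)+\text{negligible}.
\end{equation}
Here $\pi$ is in the automorphic $L^2$-spectrum of some $GL_r$ with $1\le r<k$, and both $\iota$ and the analytic conductor of $\pi$ are $T^{O(1)}$. By Step 1, $\nu_f$ has mass $\|f\|^2+o(1)$.

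\emph{Step 3: sums over primes.} By the description of the discrete spectrum in \cite{MW}, and by (H),
\[
\lambda_\pi(p)=p^\vartheta\big(\lambda_0(p)+O(p^{-1/2})\big),
\]
where $\vartheta\ge0$, and $\lambda_0(p)=O(1)$ is the coefficient of a nonempty isobaric sum $\pi_0$ of unitary cuspidal representations. The poles of $L(s,\pi_0\times\widetilde\pi_0)$ lie on $\operatorname{Re}s=1$, and one of them is at $s=1$. So \cite[Theorem 5.17]{IK} gives, for $0<\sigma<1/4$,
\[
\sum_{\text{unramified }p}\frac{|\lambda_0(p)|^2\log p}{p^{1+\sigma}}\ge\frac1\sigma-O(\log\log T),
\]
where this sum is not restricted in size. Fix $t>0$ and take $1/\sigma=t\sqrt{C_0}\log T$. If $C_0$ is large, the primes outside $(T^t,T^{C_0t}]$ contribute at most $1/(2\sigma)$. Since $p^{-\sigma}\log p\le1/\sigma$, we deduce
\[
\sum_{T^t<p\le T^{C_0t}}|\lambda_0(p)|^2/p\gg1.
\]
Removing the boundedly many $p\mid\iota$ in this range changes nothing. Summing over $t=a,C_0a,C_0^2a,\dots$ and using \eqref{eq:nug}, we get \eqref{eq:lower}. Finally, the sum of $|\lambda_\pi(p)|^2/p$ over $p\nmid\iota$ is $\ll T^{2b\vartheta}\kappa/a$ on a block, and $\gg T^{2b\vartheta}$ on $(T^b,T^{C_0b}]$. Since $\|A_p^\circ g\|\le\|A_pg\|$, this gives \eqref{eq:doubling}.
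\end{proof}

\subsection{Proof of Proposition \ref{prop:cusps}}
The value $\chi_0(L+M^+,M^+)$ does not depend on the choice of $M^+$. So $A_p\chi_0=\chi_{0,p}A_p$ for a function $0\le\chi_{0,p}\le1$. Hence $g_p=\chi_2\chi_{0,p}A_p^\circ f$ and $\|g_p\|\le\|A_p^\circ f\|$. Also $\chi_2=1$ on the support of $A_pf$. Therefore
\[
\|A_p^\circ f\|^2=\langle A_pf,A_p^\circ f\rangle=\langle A_p(\chi_1\varphi),g_p\rangle=\langle A_p\varphi,g_p\rangle+\text{negligible},
\]
where the last step uses that $A_p^*g_p$ is supported in $Y^\circ$. On $Y^\circ$ the Hecke eigenvalue equation for $F$ reads
\[
A_p\varphi=\lambda(p)p^{-1/2}\varphi-B_p\varphi-p^{-(n+1)/2}F(L+\mz v/p),\qquad|\lambda(p)|\le n+1.
\]
The map $L\mapsto pL+\mz v$ preserves the measure on $X$ and increases $D$. So the last term has norm $O(p^{-3/2})$.

For a block $\cP=(x,xT^\kappa]$, put $H_\cP=\sum_{p\in\cP}\|A_p^\circ f\|^2$. Let $\mathfrak m_\cP$ be the mass of $\varphi$ on the part of $Y^\circ$ where $x\ll\Delta\ll xT^{(n+1)\kappa}$. These sets have bounded overlap, so $\sum_\cP\mathfrak m_\cP\ll1$. The functions $g_p$ and $B_p^*g_p$ with $p\in\cP$ are supported in this set, and $\sum_{p\in\cP}1/p\ll1$. Thus
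\begin{equation}\label{eq:HP}
H_\cP\ll\big(\mathfrak m_\cP^{1/2}+o(1)\big)H_\cP^{1/2}+\mathfrak m_\cP^{1/2}\Big\|\sum_{p\in\cP}B_p^*g_p\Big\|+o(1).
\end{equation}
For $p\ne q$ we have $\langle B_p^*g_p,B_q^*g_q\rangle=\langle B_qg_p,B_pg_q\rangle$ and $B_qg_p=\chi_2A_p^\circ B_qf'$. Using Lemma \ref{lem:upper} for the diagonal terms, we get
\[
\Big\|\sum_{p\in\cP}B_p^*g_p\Big\|^2\ll H_\cP+J_\cP+o(1),\qquad J_\cP=\sum_{p,q\in\cP}\|A_p^\circ B_qf'\|^2.
\]
Hence \eqref{eq:HP} gives $H_\cP\ll\mathfrak m_\cP+J_\cP+o(1)$. By \eqref{eq:doubling} and two applications of Lemma \ref{lem:upper},
\[
\sum_\cP J_\cP\ll\frac\kappa a\sum_q\sum_p\|A_pB_qf'\|^2+o(1)\ll\frac\kappa{a^3}+o(1).
\]
Summing over the blocks and using \eqref{eq:lower}, we conclude that
\[
\log(b/a)\,\|f\|^2\ll1+\kappa/a^3+o(1),
\]
with an implied constant independent of $a,b,\kappa$. Let $T\to\infty$, then $\kappa\to0$, and then $a\to0$. This proves \eqref{eq:onecusp}. \qed

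\section{The conductor dropping range}\label{sec:glancing}
We assume (H) throughout this section.

\begin{myprop}\label{prop:glancing}
With an implied constant independent of $w$,
\[
\limsup_{T\to\infty}\frac{\|F-\cW F\|_Z^2}{\log T}\ll\int_\cB(1-w(\beta))^2\prod_{l=1}^n(\alpha^0_l-\beta_l)^{-1/2}(\beta_l-\alpha^0_{l+1})^{-1/2}d\beta.
\]
\end{myprop}

Let $\sigma$ run over the even cusp forms and cuspidal Eisenstein series for $SL_n(\mz)$, with spectral measure $d\sigma$, parameter $\beta_\sigma$, and Fourier coefficients $B_\sigma(1)\lambda_\sigma(m)$. Put $\beta=\beta_\sigma+(t,\dots,t)$, in decreasing order. By Propositions 2.1 and 3.1 and Section 5 of \cite{LLY}, the spectral measure of $F|_Z$ is comparable to
\begin{equation}\label{eq:spectral}
\varrho^{-1}|B_\sigma(1)|^2\,|L(\tfrac12-it,F\times\overline\sigma)|^2\,q(\beta)\,dt\,d\sigma,
\end{equation}
where
\[
q(\beta)=e^{-\pi r/2}\prod_{k,l}(1+|\alpha_k-\beta_l|)^{-1/2},\qquad r=\sum_{k,l}|\alpha_k-\beta_l|-\sum_{k<l}|\alpha_k-\alpha_l|-\sum_{k<l}|\beta_k-\beta_l|.
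\]
Let $j(x)=\#\{\alpha_k>x\}-\#\{\beta_l>x\}$. Then $r=\int j(j-1)\,dx$. So $r\ge2d(\beta)$, where $d(\beta)$ is the sup-norm distance from $\beta$ to the box $\alpha_{l+1}\le\beta_l\le\alpha_l$. Since $\alpha$ is regular, it follows that
\begin{equation}\label{eq:qmu}
q(\beta)\mu(\beta)\ll e^{-d(\beta)}\prod_l(1+|\alpha_l-\beta_l|)^{-1/2}(1+|\alpha_{l+1}-\beta_l|)^{-1/2}.
\end{equation}

\begin{mylemma}\label{lem:Weyl}
For real $\beta$ of trace zero,
\[
\int_{\|\beta_\sigma-\beta\|\le1}|B_\sigma(1)|^2d\sigma\ll(1+\|\beta\|)^\varepsilon\mu(\beta).
\]
There is $\delta\in(0,1/4)$ such that, if $\|\beta\|\ll T$, $|\beta_j-\beta_k|\ge T^{1-\delta}$ for $j\neq k$, and $1\le m\le T^{1/4}$, then
\[
\int_{\|\beta_\sigma-\beta\|\le1}|B_\sigma(1)\lambda_\sigma(m,1,\dots,1)|^2d\sigma\ll\mu(\beta).
\]
\end{mylemma}
\begin{proof}
Let $\sigma$ be induced from $L^2$-normalized cusp forms $\sigma_i$, with unitary twists included. By the Langlands-Shahidi formula (see \cite{GSW}) and \cite[Proposition 3.1]{LLY},
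\[
|B_\sigma(1)|^{-2}\asymp\prod_i\operatorname{Res}_{s=1}L(s,\sigma_i\times\widetilde\sigma_i)\prod_{i<j}|L(1,\sigma_i\times\widetilde\sigma_j)|^2.
\]
Under (H) this is $\gg(1+\|\beta\|)^{-\varepsilon}$. The number of cusp forms for $SL_r(\mz)$ with parameter within $O(1)$ of $\beta'$ is $O(\mu(\beta'))$. This is \cite[Proposition 4.5]{LM}, applied to $\Gamma(3)$. The first claim follows.

For the second, let $\phi(y)=W_\beta(y)(\det y)^{1/2}$ when all $y_i\ge T^{1/2}$, and $\phi(y)=0$ otherwise. By \eqref{eq:Stade}, Lemma \ref{lem:Whittaker} with $s=\eta=1/2$, and Cauchy's inequality,
\[
\int|\phi|^2d^*y\ll1,\qquad\Big|\int W_{\beta'}\overline\phi\,d^*y\Big|\gg\mu(\beta)^{-1/2}\quad(\|\beta'-\beta\|\le1).
\]
Form the Poincar\'e series on $SL_n(\mz)\backslash\cH^n$ with seed
\[
m^{-(n-1)/2}\phi(my_1,y_2,\dots)\,e(mx_1+x_2+\cdots).
\]
The seed is supported where all $y_i\ge1$. By reduction theory only boundedly many terms are nonzero at any point, so the series has norm $O(1)$. Its inner product with $\sigma$ has size $\asymp|B_\sigma(1)\lambda_\sigma(m,1,\dots,1)\int W_{\beta_\sigma}\overline\phi\,d^*y|$. Now apply Bessel's inequality.
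\end{proof}

The next lemma is an instance of Harper's argument \cite{Ha}. We include the proof because we need uniformity. Write $a(p)=\lambda_F(p)\overline{\lambda_\sigma}(p)$ for the $p$-th coefficient of $L(s)=L(s,F\times\overline\sigma)$.

\begin{mylemma}\label{lem:Harper}
If $\|\beta_\sigma\|\ll T$ and $I$ is an interval of length $T^{1/2}$ on which $t\ll T$, then
\[
\int_I|L(\tfrac12+it)|^2dt\ll T^{1/2}\exp\Big(\sum_{p\le T}\frac{|a(p)|^2}p\Big)\ll T^{1/2}\sum_{\substack{m\le T^{1/4}\\ m\text{ squarefree}}}\frac1m\prod_{p\mid m}|a(p)|^2.
\]
\end{mylemma}
\begin{proof}
The second inequality is standard, since $a(p)\ll1$. For the first, fix a small $\theta_0>0$. Put $\theta_j=\theta_0e^{-j}$ and $x_j=T^{\theta_j}$, and let $J$ be maximal with $x_J\ge10$. The $j$-th range of primes is $(x_{j+1},x_j]$ for $j<J$, and $[2,x_J]$ for $j=J$. Theorem 2.1 of \cite{Ch}, with $x=x_i$, gives
\[
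\log|L(\tfrac12+it)|\le\sum_{j\ge i}\operatorname{Re}Q_{ij}(t)+O(1/\theta_i).
\]
Here $Q_{ij}$ is a Dirichlet polynomial supported on $p$ and $p^2$, for $p$ in the $j$-th range. Its coefficients there are at most $|a(p)|p^{-1/2}$ and $O(1/p)$ respectively.

Call $j$ bad for $t$ if $|Q_{i'j}(t)|>\theta_j^{-3/4}$ for some $i'\le j$. The index $J$ is never bad. Let $i-1$ be the largest bad index, with $i=0$ if there is none. Let $\exp_j$ be the Taylor polynomial of $\exp$ of degree $\lceil10\theta_j^{-3/4}\rceil$, and let $r_i=\lfloor1/(100\theta_{i-1})\rfloor$. Then
\[
|L(\tfrac12+it)|^2\ll e^{O(1/\theta_i)}\prod_{j\ge i}|\exp_j(Q_{ij})|^2\sum_{i'<i}\big|\theta_{i-1}^{3/4}Q_{i',i-1}\big|^{2r_i},
\]
with the last sum omitted for $i=0$. Each term is the squared modulus of a Dirichlet polynomial of length at most $T^{1/4}$. Its mean over $I$ is thus bounded by the sum of the squares of its coefficients, which factors over the ranges. The factor from $\exp_j$ is at most $\prod_p(1+|a(p)|^2/p+O(p^{-2}))$. The factor from $Q_{i',i-1}^{r_i}$ is at most $(Cr_i)^{r_i}$, since $\sum1/p\ll1$ on each range. The lemma follows, because $\sum_{i\ge1}i\,e^{O(1/\theta_i)}(Cr_i\theta_{i-1}^{3/2})^{r_i}$ converges.
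\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glancing}]
We integrate the squared multiplier of $1-\cW$ against \eqref{eq:spectral}. Let $\mathcal R$ be the box
\[
\alpha_{l+1}+T^{1-\delta}\le\beta_l\le\alpha_l-T^{1-\delta}.
\]
Outside $\mathcal R$ we use the Lindel\"of bound, the first part of Lemma \ref{lem:Weyl}, and \eqref{eq:qmu}. This region contributes $O_w(T^{-\delta/2+\varepsilon})$.

Cover $\mathcal R$, with bounded overlap, by products of a unit ball for $\beta_\sigma$ and an interval of length $T^{1/2}$ for $t$. On each such cell $q$ and $\mu$ vary by a bounded factor, and the squared multiplier is $(1-w(\beta/T))^2+o(1)$, with $\beta$ any point of the cell. By Lemma \ref{lem:Harper} and the second part of Lemma \ref{lem:Weyl}, the measure \eqref{eq:spectral} of the cell is
\[
\ll T^{1/2}q(\beta)\mu(\beta)K(T^{1/4})\ll T^{1/2}q(\beta)\mu(\beta)\log T.
\]
Summing over the cells with \eqref{eq:qmu} completes the proof.
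\end{proof}

\section{Asymptotics}\label{sec:asymptotics}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (H) we have $\cK\sim E\log T$. Apply Proposition \ref{prop:cusps} to $F$ and $\widetilde F$, and let $\kappa\to0$ in Proposition \ref{prop:comparison}. This gives
\[
\|\cW F\|_Z^2=(2c(w)+o(1))E\log T.
\]
Now let $w$ increase to $1$ on $\cB$. Then $c(w)\to1$, and the integral in Proposition \ref{prop:glancing} tends to $0$. Hence $\|F\|_Z^2\sim2E\log T$, and the same holds for $\widetilde F$. Since $\log\lambda(F)\sim2\log T$, formula \eqref{eq:NZ} gives
\[
N(F)\sim\frac{4EV_n}{nV_{n+1}}\log T\sim(n+1)\frac{V_n}{V_{n+1}}\log\lambda(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL3}]
For $n=2$ we can bound $\cE_\kappa$ without (H). Since $\ell_1\ell_2\ell_3\asymp1$, the weight in $\cE_\kappa$ is $\ll\min(\ell_1^{-3},T^\kappa\ell_3/\ell_1)$. If $\ell_1\le T^{-2\kappa}$, this is
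\[
\ll T^{-\kappa}\ell_3\ell_1^{-2}\ll T^{-\kappa}\big(\ell_1(L)^{-3}+\ell_1(L^*)^{-3}\big).
\]
By Proposition \ref{prop:RS} for $F$ and $\widetilde F$, which have the same $\cK$, such lattices contribute $o(\cK)$. The others contribute
\[
\ll1+\int_{X,\ 1\le D\le T^{6\kappa}}|F|^2.
\]
So \eqref{eq:bulk} shows that $\lim_{\kappa\to0}\limsup\cE_\kappa(F)/\cK=0$, and likewise for $\widetilde F$. Proposition \ref{prop:comparison} now gives $\|\cW F\|_Z^2=(2c(w)+o(1))\cK$. The part of $Z$ with $D\le1$ is the same problem for $\widetilde F$ and the symbol $w(-A)$. Hence
\[
\int_Z|\cW F|^2=(4c(w)+o(1))\cK.
\]

It remains to replace the multiplier of $\cW$ by $w(\beta/T)$. All the parameters $\beta$ are real, since $n=2$. The range $\|\beta\|\ge10T$ contributes $o(\cK)$, by the exponential decay of $q$ and the convexity bound. In the remaining range the two multipliers differ by $O(1/T)$. This is harmless, because $N(F)\ll T^\varepsilon/\varrho\ll T^\varepsilon\cK$ by \cite{LY}. Multiplying by $V_2/(2V_3)$, as in \eqref{eq:NZ}, gives the theorem.
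\end{proof}

\begin{thebibliography}{CFKRS}
\bibitem[Ba]{Ba} E. M. Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. 158 (2003), 207--252.
\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.
\bibitem[Ch]{Ch} V. Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, Proc. Amer. Math. Soc. 137 (2009), 4049--4063.
\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. Farmer, J. Keating, M. Rubinstein and N. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.
\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Quantum ergodicity for restrictions to hypersurfaces}, arXiv:1204.0284.
\bibitem[GRS]{GRS} A. Ghosh, A. Reznikov and P. Sarnak, \emph{Nodal domains of Maass forms I}, arXiv:1207.6625.
\bibitem[Go]{Go} D. Goldfeld, \emph{Automorphic Forms and $L$-functions for the Group $GL(n,\mr)$}, Cambridge University Press, 2006.
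\bibitem[GSW]{GSW} D. Goldfeld, E. Stade and M. Woodbury, \emph{The first coefficient of Langlands Eisenstein series for $SL(n,\mz)$}, arXiv:2303.05442.
\bibitem[Ha]{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem[LM]{LM} E. Lapid and W. M\"uller, \emph{Spectral asymptotics for arithmetic quotients of $SL(n,\mr)/SO(n)$}, Duke Math. J. 149 (2009), 117--155.
\bibitem[Li]{Li} Xiannan Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. 2010, 727--755.
\bibitem[LLY]{LLY} Xiaoqing Li, S.-C. Liu and M. P. Young, \emph{The $L^2$ restriction norm of a Maass form on $SL_{n+1}(\mz)$}, arXiv:1212.4002. Numbering refers to the 2012 version.
\bibitem[LY]{LY} Xiaoqing Li and M. P. Young, \emph{The $L^2$ restriction norm of a $GL_3$ Maass form}, Compos. Math. 148 (2012), 675--717.
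\bibitem[MR]{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.
\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.
\bibitem[Ne]{Ne} P. D. Nelson, \emph{Bounds for standard $L$-functions}, arXiv:2109.15230.
\bibitem[Sa]{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem[So1]{So1} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. 170 (2009), 981--993.
\bibitem[So2]{So2} K. Soundararajan, \emph{Quantum unique ergodicity for $SL_2(\mz)\backslash\mathbb H$}, Ann. of Math. 172 (2010), 1529--1538.
\bibitem[St]{St} E. Stade, \emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002), 201--219.
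\bibitem[SZ]{SZ} Q. Sun and Q. Zhang, \emph{Restricted quantum unique ergodicity under generalized Lindel\"of conjecture}, arXiv:2611.10676.
\bibitem[TZ]{TZ} J. A. Toth and S. Zelditch, \emph{Quantum ergodic restriction theorems, II: manifolds without boundary}, arXiv:1104.4531.
\bibitem[Y]{Y} M. P. Young, \emph{The second moment of $GL(3)\times GL(2)$ $L$-functions, integrated}, arXiv:0903.1575.
\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
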